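\documentclass[reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\sk}[2]{\langle #1, #2\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}

\title[A short proof of G\'asp\'ar's theorem]
{A short proof of G\'asp\'ar's theorem on Kolmogorov's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A16, 28A12}

\begin{document}

\begin{abstract}
G\'asp\'ar proved that if the boundary of a bounded set in $\R^d$ has covers by generalized strips of arbitrarily small total width, then the set admits 1-Lipschitz maps onto polyhedra with arbitrarily small displacement and loss of measure. We give a short elementary proof. Instead of merging the given strips, we build a single strip by a finite procedure modeled on the auction algorithm, for which the boundary need only be Lebesgue null. An additional limiting argument extends the conclusion to all compact sets, and so settles the compact case of a question of Kolmogorov.
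\end{abstract}

\maketitle

\section{Introduction}

Our subject is a problem of Kolmogorov dating from 1932 (see \cite{BEM}):

\begin{Question}[Kolmogorov]
Given a planar set $A$ of finite Lebesgue measure $\lambda(A)$ and a number $\varepsilon>0$, can one always find a 1-Lipschitz image of $A$ that is a polygon of area at least $\lambda(A)-\varepsilon$?
\end{Question}

Balka, Elekes and M\'ath\'e \cite{BEM} found a bounded open counterexample, whose closure has larger measure than the set itself, and asked what happens for compact sets. G\'asp\'ar \cite{G25} then obtained a positive result in every dimension. We recall his terminology.

\begin{Def}
By a \emph{polyhedron} we mean a subset of $\R^d$ whose boundary lies in a finite union of hyperplanes. Let $A\subseteq\R^d$ be bounded, and consider the 1-Lipschitz maps $F:A\to\R^d$ for which $F(A)$ is a polyhedron. The set $A$ is \emph{distance Kolmogorov} if, for each $\varepsilon>0$, one of these maps satisfies $|F(x)-x|\le\varepsilon$ on $A$. It is \emph{measure Kolmogorov} if it is measurable and, for each $\varepsilon>0$, one of them satisfies $\lambda(F(A))>\lambda(A)-\varepsilon$.
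\end{Def}

\begin{Def}
Let $f:\R^d\to\R$ be \emph{polyhedral}, that is, a maximum of finitely many affine functions, and let $\Lip f$ denote its Lipschitz constant. Write $\prox_f(x)$ for the point $y$ that minimizes $f(y)+|x-y|^2/2$. Sets of the form
\[S(f)=\{x\in\R^d \mid f\text{ is not differentiable at }\prox_f(x)\}\]
are called \emph{generalized strips}, and such a set $S$ has \emph{width} $w(S)=2\inf\{\Lip f\mid S(f)=S\}$. For $E\subseteq\R^d$, let $\gamma(E)$ be the infimum of $\sum_i w(S_i)$ over all countable covers of $E$ by generalized strips $S_i$.
\end{Def}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{G25}:

\begin{Thm}[{G\'asp\'ar \cite[Theorem 1.9]{G25}}]\label{main}
Every bounded set $A\subseteq\R^d$ with $\gamma(\partial A)=0$ is distance Kolmogorov and measure Kolmogorov.
\end{Thm}

As in \cite{G25}, the map will be $\prox_f$, where $\Lip f$ is small and $S(f)\supseteq\partial A$. The difficulty is to find $f$. The original proof starts from a countable cover of $\partial A$. It shows that generalized strips are polyhedra and that ordinary strips are generalized strips, uses these facts to pass to a finite cover, and merges the members of that cover by a union lemma \cite[Propositions 3.9 and 3.13, Lemmas 3.14 and 3.15]{G25}. The loss of measure is controlled by a topological argument \cite[Lemma 2.1]{G25}.

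More recently, in his solution of Laczkovich's problem, G\'asp\'ar \cite{G26} showed that every Lebesgue null set is $\gamma$-null, using Brouwer's fixed point theorem and a limit of convex functions. He then applied Theorem~\ref{main}, quoted from \cite{G25}, to obtain its conclusion for Jordan measurable sets.

Our proof consists of two lemmas. A cut-and-translate volume count (Lemma~\ref{loss}) bounds the loss of measure and shows that $\lambda(\partial A)=0$. After this the given covers are discarded, and $f$ is constructed directly, by lowering its affine pieces one at a time (Lemma~\ref{cover}). No strips are merged, and no fixed point theorem or limit of maps is needed. The only result we quote is the textbook description of $\prox_f$ by subgradients. The proof covers all Jordan measurable sets at once. For example, it applies to the Sierpi\'nski carpet without the theorem of \cite{PSSW} that the carpet is tube-null.

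Both lemmas have predecessors. The bounds in Lemma~\ref{loss} are in \cite{G25}, and the way we prove them was used for unions of ordinary strips by Bakaev and Polyanskii \cite[Section 2]{BP}, following Bang \cite{Bang}. The statement of Lemma~\ref{cover}, with a better constant, follows from \cite[Proposition 3.1]{G26} and \cite[Lemma 3.15]{G25}. The argument closest to ours is the proof of \cite[Lemma 2.8]{G26}, attributed there to GPT-6 Astra. It also fixes a finite set of gradients, varies the constant terms, and attaches a point of the compact set to each gradient, but it obtains the constants from Brouwer's theorem. We use instead the price-raising rule of Bertsekas's auction algorithm \cite{Bertsekas}; see \cite{MT} for this algorithm and the related method of Oliker and Prussner.

The proof of Theorem~\ref{main} occupies Sections~\ref{sec:loss} and~\ref{sec:cover}. In Section~\ref{sec:compact} we add a limiting argument and obtain more:

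\begin{Thm}\label{closure}
Every bounded measurable set $A\subseteq\R^d$ with $\lambda(\overline A)=\lambda(A)$ is distance Kolmogorov and measure Kolmogorov. In particular, this holds for every compact set.
\end{Thm}

This answers \cite[Question 4.1]{BEM}, the compact case of Kolmogorov's question, which is still listed as open in \cite{G26}.

\section{Generalized strips and measure loss}\label{sec:loss}

Throughout, $B(x,r)$ is an open ball and $\omega_d=\lambda(B(0,1))$. A vector $v$ is a \emph{subgradient} of a convex function $f$ at $y$ if $f(z)\ge f(y)+\sk{v}{z-y}$ for all $z$. Such a vector has length at most $\Lip f$, and at a point of differentiability the gradient is the only subgradient.

\begin{Prop}[{\cite[Propositions 12.15 and 16.44]{BC}}]\label{prox}
For a convex function $f:\R^d\to\R$, the minimizer $\prox_f(x)$ exists and is unique. It equals $y$ exactly when $x-y$ is a subgradient of $f$ at $y$.
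\end{Prop}

Hence $F=\prox_f$ moves each point by at most $\Lip f$. Adding the subgradient inequalities between $F(x)$ and $F(x')$ gives
\begin{equation}\label{firm}
|F(x)-F(x')|^2\le\sk{F(x)-F(x')}{x-x'},
\end{equation}
so $F$ is 1-Lipschitz.

Every polyhedral function can be written as
\begin{equation}\label{form}
f(y)=\max_{v\in V}\bigl(\sk{v}{y}-c_v\bigr),
\end{equation}
with a finite set $V\subseteq\R^d$ and real \emph{weights} $c_v$. The \emph{cell} of $v$ is the set where $v$ is the only maximizer:
\[C_v=\{y\mid \sk{v-u}{y}>c_v-c_u\text{ for all }u\in V\setminus\{v\}\}.\]
The cells are open, convex and disjoint, and some may be empty. The complement $N$ of their union lies in finitely many hyperplanes. On $C_v$ the function $f$ has gradient $v$, while at each point of $N$ it has two distinct subgradients and is not differentiable. By Proposition~\ref{prox}, a point $y\in C_v$ has exactly one preimage under $F$, namely $y+v$. Thus $F$ translates $C_v+v$ onto $C_v$, and
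\begin{equation}\label{cells}
F^{-1}(C_v)=C_v+v,\qquad S(f)=F^{-1}(N)=\R^d\setminus\bigcup_{v\in V}(C_v+v).
\end{equation}

\begin{Lemma}\label{loss}
Let $f$ be polyhedral, let $F=\prox_f$, and put $\kappa_R=d\omega_dR^{d-1}$. Every measurable set $A\subseteq B(0,R)$ satisfies
\[\lambda(A)-\lambda(F(A))=\lambda(A\cap S(f))\le\kappa_R\Lip f.\]
\end{Lemma}

\begin{proof}
The map $F$ sends $A\cap S(f)$ into the null set $N$. The rest of $A$ splits into the disjoint pieces $A\cap(C_v+v)$, which $F$ translates to disjoint sets. This gives the equality.

For the inequality we may assume that $A=B(0,R)$ and that $L=\Lip f<R$. Every point outside $N$ has a preimage within distance $L$, so $F(A)\supseteq B(0,R-L)\setminus N$. Therefore $\lambda(A)-\lambda(F(A))\le\omega_d\bigl(R^d-(R-L)^d\bigr)\le\kappa_RL$.
\end{proof}

\section{The covering lemma and the proof of Theorem \ref{main}}\label{sec:cover}

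By \eqref{cells}, covering a set $K$ by $S(f)$ means moving all the sets $C_v+v$ off $K$. Raising $c_v$ shrinks $C_v$, so we raise it whenever $C_v+v$ meets $K$. This enlarges the other cells, and we have to rule out an endless process. The point is that if every weight gets raised, then $K$ contains $|V|$ well separated points, which is impossible when $K$ has small measure and $V$ is a fine grid.

\begin{Lemma}\label{cover}
Let $r>0$, and let $K\subseteq\R^d$ be compact with $\lambda(K)<\omega_dr^d$. Then $K\subseteq S(f)$ for some polyhedral function $f$ with $\Lip f\le4\sqrt d\,r$.
\end{Lemma}

\begin{proof}
As $K$ is compact, the measure of its open $\delta$-neighborhood $K_\delta$ tends to $\lambda(K)$ when $\delta\to0$. Fix a positive integer $n$ so large that $\delta=r/n$ satisfies
\begin{equation}\label{small}
\lambda(K_\delta)<\omega_dr^d=n^d\omega_d\delta^d.
\end{equation}
The grid $V=\{4\delta,8\delta,\dots,4n\delta\}^d$ has $n^d$ points, at distance at least $4\delta$ from one another. For any weights, the function \eqref{form} has $\Lip f\le4\sqrt d\,r$.

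Start with all weights equal to $0$, and repeat the following step for as long as possible, always using the cells of the current weights:
\begin{quote}
Choose $v\in V$ such that $C_v+v$ meets $K$. Record a point $x_v$ of the intersection, replacing any earlier $x_v$, and then raise $c_v$ by $4\delta^2$.
\end{quote}
If the procedure stops, then $K\subseteq S(f)$ by \eqref{cells}. We show that it does stop.

After each step, every $v$ with $c_v>0$ satisfies
\begin{equation}\label{invariant}
\sk{v-u}{x_v-v}>c_v-c_u-4\delta^2\qquad\text{for all }u\in V\setminus\{v\}.
\end{equation}
Indeed, by the definition of $C_v$ this held just after $c_v$ was last raised, and since then the other weights can only have grown.

If $u\ne v$ both have positive weight, add \eqref{invariant} to the same inequality with $u$ and $v$ exchanged. This gives
\[\sk{v-u}{x_v-x_u}>|v-u|^2-8\delta^2\ge\tfrac12|v-u|^2,\]
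so $|x_v-x_u|>|v-u|/2\ge2\delta$. The balls $B(x_v,\delta)$ with $c_v>0$ are therefore disjoint subsets of $K_\delta$, and by \eqref{small} there are fewer than $n^d$ of them.

Thus after each step some $u\in V$ still has $c_u=0$. With this $u$, inequality \eqref{invariant} bounds every positive weight $c_v$ by $4\delta^2+|v-u|\,|x_v-v|$. Since $V$ and $K$ are bounded, the weights stay bounded throughout the procedure. Each step adds $4\delta^2$ to their sum, so there are only finitely many steps.
\end{proof}

\begin{Prop}\label{jordan}
Let $A\subseteq\R^d$ be bounded with $\lambda(\partial A)=0$, and let $\varepsilon>0$. There is a 1-Lipschitz map $F:\R^d\to\R^d$, moving each point by at most $\varepsilon$, such that $F(A)$ is a polyhedron and $\lambda(F(A))>\lambda(A)-\varepsilon$.
\end{Prop}

\begin{proof}
The set $A$ is measurable because its boundary is null. Take $R$ with $A\subseteq B(0,R)$. Lemma~\ref{cover}, with $K=\partial A$ and $r$ small, gives a polyhedral $f$ such that $\partial A\subseteq S(f)$ and $\Lip f<\min(\varepsilon,\varepsilon/\kappa_R)$. The 1-Lipschitz map $F=\prox_f$ moves points by at most $\varepsilon$, and $\lambda(F(A))>\lambda(A)-\varepsilon$ by Lemma~\ref{loss}.

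Each set $C_v+v$ is convex and misses $\partial A$, so it is either contained in $A$ or disjoint from $A$. By \eqref{cells}, the open set $C_v$ is accordingly contained in $F(A)$ or disjoint from $F(A)$. Hence the boundary of $F(A)$ lies in $N$, and so in finitely many hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $R$ with $\partial A\subseteq B(0,R)$. By Lemma~\ref{loss}, we have $\lambda(\partial A\cap S)\le\kappa_Rw(S)/2$ for every generalized strip $S$. Summing over a cover of $\partial A$ and taking the infimum gives $\lambda(\partial A)\le\kappa_R\gamma(\partial A)/2=0$. Now apply Proposition~\ref{jordan}.
\end{proof}

\section{Compact sets and the proof of Theorem \ref{closure}}\label{sec:compact}

The boundary of a compact set can have positive measure, in which case no thin generalized strip covers it. We collapse the small gaps of the set instead. This makes it Jordan measurable, and then Proposition~\ref{jordan} applies.

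\begin{Lemma}\label{gaps}
Let $A\subseteq\R^d$ be bounded and measurable with $\lambda(\overline A)=\lambda(A)$, and let $\varepsilon>0$. There is a 1-Lipschitz map $G:\R^d\to\R^d$, moving each point by at most $\varepsilon$, such that $\lambda(\partial(G(A)))=0$ and $\lambda(G(A))>\lambda(A)-\varepsilon$.
\end{Lemma}

\begin{proof}
Take $R$ with $A\subseteq B(0,R)$, and take $r>0$ so small that $L=4\sqrt d\,r$ satisfies $L\le\varepsilon$ and $\omega_dr^d+\kappa_RL<\varepsilon$. Since $\lambda(\overline A)=\lambda(A)$, regularity of $\lambda$ provides a compact set $K\subseteq A$ and a finite union of open balls $U\supseteq\overline A$ with $\lambda(U\setminus K)<\omega_dr^d$. Let $Z$ be the closed set $K\cup(\R^d\setminus U)$. For each $n\ge1$,
\[E_n=\{x\mid\dist(x,Z)\ge1/n\}\]
is a compact subset of $U\setminus K$. By Lemma~\ref{cover}, $E_n\subseteq S(f_n)$ for some polyhedral $f_n$ with $\Lip f_n\le L$. By the Arzel\`a--Ascoli theorem, the maps $F_n=\prox_{f_n}$ converge locally uniformly along a subsequence, to which we restrict $n$ from now on. The limit $G$ is 1-Lipschitz, satisfies \eqref{firm}, and moves points by at most $L$.

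We first show that $G(Z)=\R^d$. Let $y\in\R^d$. The cells of $f_n$ have dense union, so there are points $x_n\notin S(f_n)$ with $F_n(x_n)\to y$. They satisfy $\dist(x_n,Z)<1/n$ and $|x_n-F_n(x_n)|\le L$. Hence a subsequence converges to some $x\in Z$, and $G(x)=y$.

Next we show that $\partial(G(A))\subseteq G(\partial U)$. Let $y\in\partial(G(A))$. As $\overline A$ is compact, $y=G(a)$ for some $a\in\overline A\subseteq U$. The set $G(\R^d\setminus U)$ is closed, because $G$ is continuous and has bounded displacement. By the previous paragraph it contains the complement of $G(A)$. So we also have $y=G(b)$ for some $b\notin U$. Choose $t\in[0,1]$ with $z=ta+(1-t)b\in\partial U$. Applying \eqref{firm} for $G$ to the pairs $z,a$ and $z,b$, we get
\[|G(z)-y|^2\le t\sk{G(z)-y}{z-a}+(1-t)\sk{G(z)-y}{z-b}=0.\]
Thus $y=G(z)\in G(\partial U)$. Since $\partial U$ is null and $G$ is Lipschitz, $\partial(G(A))$ is null. In particular, $G(A)$ is measurable.

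Finally, every open set containing $G(K)$ contains $F_n(K)$ for large $n$, and $\lambda(F_n(K))\ge\lambda(K)-\kappa_RL$ by Lemma~\ref{loss}. Therefore
\[\lambda(G(A))\ge\lambda(G(K))\ge\lambda(K)-\kappa_RL>\lambda(A)-\varepsilon.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
Given $\varepsilon>0$, take $G$ from Lemma~\ref{gaps}, and take $F$ from Proposition~\ref{jordan} applied to $G(A)$. The 1-Lipschitz map $F\circ G$ moves each point by at most $2\varepsilon$ and sends $A$ onto a polyhedron of measure greater than $\lambda(A)-2\varepsilon$.
\end{proof}

\section{Open questions}

By Theorem~\ref{closure}, every bounded counterexample to Kolmogorov's question satisfies $\lambda(\overline A)>\lambda(A)$, as the one in \cite{BEM} does. This inequality alone does not make a set a counterexample: a countable dense subset of a cube can be mapped to a point with no loss of measure.

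\begin{Question}
Which bounded measurable sets with $\lambda(\overline A)>\lambda(A)$ are measure Kolmogorov?
\end{Question}

The grid in Lemma~\ref{cover} leads to at most $\binom{n^d}{2}$ hyperplanes, and we have not tried to reduce this number.

\begin{Question}
Let $m(\varepsilon)$ be the least number of lines that can cover the image of the Sierpi\'nski carpet under a 1-Lipschitz map with displacement at most $\varepsilon$. How fast does $m(\varepsilon)$ grow as $\varepsilon\to0$?
\end{Question}

\end{document}
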